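# Generators and relations for the stable homotopy of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov described the functors $\pi_3^SK(A,1)$ and $\pi_4^SK(A,1)$ on free abelian groups. We give one natural presentation that describes these two functors on all abelian groups, and describes $\pi_s^SK(A,1)$ for all $s$ on torsion-free groups. The generators are circles and framed lens spaces. We also extend Mikhailov's non-splitting theorem to every degree and find the exact rank at which an $SL_r(\mathbb Z)$-equivariant splitting ceases to exist.

## 1. Introduction

Write $BA=K(A,1)$, and let $\pi_*$ be the stable homotopy ring of spheres. Thus $\pi_1$ and $\pi_2$ have order 2, with generators $\eta$ and $\eta^2$, and $\pi_3=\mathbb Z/24$ has a generator $\nu$ with $\eta^3=12\nu$.

### Previous results

Brown and Loday [BL] showed that $\pi_2^S(BA)$ is the antisymmetric square of $A$.

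Mikhailov [M, Theorems 4.1 and 5.1] determined the functors $\pi_3^S(BA)$ and $\pi_4^S(BA)$ for finitely generated **free** $A$. Each is the unique non-trivial extension of an exterior power by the kernel of the Hurewicz map. For groups with torsion, [M, §4] treats elementary abelian 2-groups in degree 3. For general $A$ it places $\pi_3^S(BA)$ in an extension of derived functors, without determining that extension. To my knowledge these are the best functorial descriptions available.

Individual groups have been computed in [MW]. The closely related spin bordism groups have been computed for many finite groups [GOPWW], and their Pontryagin duals have cochain-level models [BM]. Functorial descriptions of ordinary homology are much further developed [EM, Br, BMT, Z].

### New results

The Pontryagin product makes
$$\Pi_*(A)=\pi_*^S(BA_+)=\pi_*\oplus\pi_*^S(BA)$$
a graded-commutative $\pi_*$-algebra.

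**Definition.** Let $G_*(A)$ be the graded-commutative $\pi_*$-algebra with the following generators:

- a symbol $a$ of degree 1 for each $a\in A$, additive in $a$;
- a symbol $\lambda_n(a)$ of degree 3 for each $n\ge1$ and $a\in A$ with $na=0$.

Put $\tau_n(a,b)=\lambda_n(a+b)-\lambda_n(a)-\lambda_n(b)$. The following relations are imposed for $m,n\geq 1$, whenever all their terms are defined.

- **(R0)** $a^2=\eta a$.
- **(R1)** $\lambda_n(-a)=\lambda_n(a)$ and $\lambda_{mn}(a)=m\lambda_n(a)$.
- **(R2)** $\tau_n(a+b,c)=\tau_n(a,c)+\tau_n(b,c)+\binom n2abc$.
- **(R3)** $\lambda_n(ma)=m\lambda_{mn}(a)$ for odd $m$, and $\lambda_n(2a)=(2-2n)\lambda_{2n}(a)+\binom n2\eta^2a$.
- **(R4)** $\tau_n(a,mb)=\tau_{mn}(a,b)+\binom m2\binom n2\eta ab$.
- **(R5)** $\eta\lambda_n(a)=0$.
- **(R6)** $\lambda_n(a+b)\,b=\lambda_n(a)\,b-\lambda_n(b)\,a$.

A homomorphism $f$ acts by $a\mapsto fa$ and $\lambda_n(a)\mapsto\lambda_n(fa)$.

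**Theorem A.** *There is a natural map of $\pi_*$-algebras $\Phi:G_*(A)\to\Pi_*(A)$ which is an isomorphism*

1. *in degrees $\le4$, for every abelian group $A$;*
2. *in all degrees, for every torsion-free abelian group $A$.*

In particular, $\pi_3^S(BA)$ is generated by the classes $abc$ and $\lambda_n(a)$, and $\pi_4^S(BA)$ is generated by the classes $\nu a$, $abcd$ and $\lambda_n(a)b$. All relations among them follow from (R0)–(R6).

**Theorem B.** *Let $s\ge2$, and regard $\pi_s^S(B-)$ as a functor on finitely generated free abelian groups.*

1. *Its $k$-th cross-effect at $(\mathbb Z,\dots,\mathbb Z)$ is $\pi_{s-k}$. In the notation of [M, §2], all maps $H$ are zero and all maps $P$ are multiplication by $\eta$:*
$$\pi_{s-1}\xleftarrow{\ \eta\ }\pi_{s-2}\xleftarrow{\ \eta\ }\cdots\xleftarrow{\ \eta\ }\pi_1\xleftarrow{\ \eta\ }\pi_0 .$$
2. *Let $K_s$ be the kernel of the Hurewicz map $\pi_s^S(B-)\to\Lambda^s$. Then $\operatorname{Ext}^1(\Lambda^s,K_s)=\mathbb Z/2$, and $\pi_s^S(B-)$ represents the non-zero class.*
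3. *For $r\ge s$, the map $\pi_s^S(B\mathbb Z^r)\to\Lambda^s\mathbb Z^r$ has an additive $SL_r(\mathbb Z)$-equivariant section if and only if $r=s$.*

Mikhailov's two theorems are the cases $s=3,4$ of Theorem B(1) and (2).

Most of the work lies in Theorem A(1). Theorem A(2) follows quickly from the classical identity (R0), familiar as $d^2=\eta d$ for circle actions [He]. Relations (R1)–(R4) are modelled on the Eilenberg–Mac Lane presentation of $H_3(A)/\Lambda^3A$ [EM, §13]. The range in Theorem A(1) is sharp for this presentation (§7), and we do not describe degrees $\ge5$ for groups with torsion.

## 2. The generators

We identify $\pi_*^S(X_+)$ with framed bordism $\Omega_*^{fr}(X)$. Cohomology classes are evaluated on stable homotopy classes through the Hurewicz map.

### Circles

Stabilization $A=\pi_1BA\to\pi_1^S(BA)$ defines classes $a\in\Pi_1(A)$, additive in $a$. Let $\iota\in\pi_1^S(S^1)$ be the universal one.

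**Lemma 1.** *We have $a^2=\eta a$. The circle with its invariant framing, mapped to $BA$ by $a$, represents $a+\eta$.*

*Proof.* The class $\iota\times\iota\in\pi_2^S(S^1\times S^1)$ is characterized by having degree one on the top cell and vanishing under both projections. Hence $\iota^2$ is, up to sign, the stabilized Hopf construction on the multiplication of $S^1$. This is $\eta\iota$.

The invariantly framed circle has component $\eta$ in $\pi_1$ and component $\iota$ in $\pi_1^S(S^1)=H_1(S^1)$. Both claims follow by naturality. ∎

### Torus bundles over the 2-sphere

Let $P$ be an oriented lattice of rank $r$, and let $T=(P\otimes\mathbb R)/P$. A principal $T$-bundle $E\to X$ has a transfer
$$\Omega_k^{fr}(X)\to\Omega_{k+r}^{fr}(E),\qquad [W]\mapsto[W\times_XE].$$
The total space is framed by the framing of $W$, followed by the invariant vector fields of a positive basis of $P$. The transfer is a map of left $\pi_*$-modules.

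Let $f:P\to A$ be a homomorphism with kernel $Q$. Take the bundle over $X=K(Q,2)$ classified by $K(Q,2)\to K(P,2)=BT$. Its total space is a $K(P/Q,1)$, which maps to $BA$ by $f$. We obtain a homomorphism
$$t_f:Q=\pi_2X\to\Omega_2^{fr}(X)\to\Pi_{r+2}(A).$$
Since $\pi_3X=0$, we have
$$\eta\,t_f(q)=0.\tag{1}$$

The class $t_f(q)$ is represented by the $T$-bundle $M_q\to S^2$ with Chern class $q$. Its map to $BA$ is the one inducing $f$ on the fundamental group of a fibre.

For $P=\mathbb Z$ and $n\ge1$, the manifold $M_n$ is the lens space $L_n=S^3/Z_n$, where $Z_n\subset S^1$ is the subgroup of order $n$. If $na=0$, let $f(1)=a$ and define
$$\ell_n(a)=t_f(n),\qquad \lambda_n(a)=\ell_n(a)-\ell_n(0)\in\pi_3^S(BA).$$
These classes are natural in $A$.

**Lemma 2.** *Relations (R1), (R5) and (R6) hold in $\Pi_*(A)$.*

*Proof.* Additivity of $t_f$ gives $\ell_{mn}(a)=m\ell_n(a)$. The automorphism $-1$ of $\mathbb Z$ gives a diffeomorphism $M_n\to M_{-n}$ that reverses one framing vector. Hence $t_f(n)=-t_{-f}(-n)=t_{-f}(n)$. This proves (R1), and (1) gives (R5).

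For (R6), let $na=nb=0$, and let $f:\mathbb Z^2\to A$ send $e_1,e_2$ to $a,b$. For a positive basis $(u,v)$ of $\mathbb Z^2$, we have $M_{nu}=L_n\times S^1$ as framed manifolds. Therefore
$$t_f(nu)=\ell_n(fu)(fv+\eta)=\lambda_n(fu)\cdot fv .$$
The second equality uses (1) and $\ell_n(0)\cdot fv=n\ell_1(0)\cdot fv=0$.

Apply this formula to the bases $(e_1+e_2,e_2)$, $(e_1,e_2)$ and $(e_2,-e_1)$. The identity $t_f(ne_1+ne_2)=t_f(ne_1)+t_f(ne_2)$ becomes (R6). ∎

**Lemma 3.** *Both formulas in (R3) hold in $\Pi_3(A)$ modulo $\eta^2a$. If $N$ is even and $e$ generates $\mathbb Z/N$, then $\lambda_N(e)$ and $\eta^2e$ generate $\pi_3^S(B\mathbb Z/N)$.*

*Proof.* For any $N\geq1$, let $F$ be a fibre of $L_N\to S^2$. Since $L_N/F=S^2\wedge S^1_+$, there is an exact sequence
$$\Omega_3^{fr}(F)\to\Omega_3^{fr}(L_N)\xrightarrow{\rho}\Omega_1^{fr}(S^1)=\mathbb Z\iota\oplus(\mathbb Z/2)\eta .$$
The map $\rho$ takes the transverse preimage of another fibre.

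For $m\mid N$, the quotient map $g_m:L_{N/m}\to L_N$ lies over $S^2$ and has degree $m$ on fibres. The fibres carry the invariant framing, so $\rho[g_m]=m\iota+\eta$.

Let $Na=0$, and push classes forward to $\pi_3^S(BA)$. Then $[g_m]$ goes to $\lambda_{N/m}(ma)$. In particular $[g_N]$ goes to zero. The image of $\Omega_3^{fr}(F)$ is generated by $\eta^2a$. The first claim now follows from the identities
$$m\iota+\eta=m(\iota+\eta)\qquad(m\text{ odd},\ N=mn),$$
$$2\iota+\eta=(2-2n)(\iota+\eta)+(N\iota+\eta)\qquad(N=2n).$$

If $N$ is even, $\iota+\eta$ and $N\iota+\eta$ generate the target of $\rho$. Moreover, $L_N$ is the 3-skeleton of $B\mathbb Z/N$, so its inclusion is surjective on $\Omega_3^{fr}$. This proves the second claim. ∎

### Cohomology of cyclic groups

Let $B=B\mathbb Z/n=S^\infty/Z_n$, and let $e\in\pi_1B$ be the class of the fibre of $B\to\mathbb CP^\infty$. Let $x\in H^1(B;\mathbb Z/n)$ satisfy $x(e)=1$. Let $y\in H^2(B;\mathbb Z)$ be the pullback of a fixed generator of $H^2(\mathbb CP^\infty)$.

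The space $B$ has one cell in each dimension, with cellular differentials alternately $0$ and $n$. The classes $y^k$ and $xy^k$ generate its mod $n$ cohomology groups, and $x^2=\binom n2y$ [Ha, Example 3.41]. The map $\mathbb Z/n\to\mathbb Z/mn$, $e\mapsto me$, is realized over $\mathbb CP^\infty$, so it pulls $y$ back to $y$.

On $L_n$, the class $y$ is Poincaré dual to a fibre. With a suitable choice of the generator, independent of $n$, we therefore have
$$\langle zy,\lambda_n(e)\rangle=z(e)\qquad\text{for all }z\in H^1(B;\mathbb Z/m).\tag{2}$$

Next, map $S^2\times S^2$ to $\mathbb CP^\infty$ by the sum of the two generators of $H^2$. The square of that sum is twice the orientation class. Its transfer therefore gives, up to sign, a class $\mu\in\pi_5^S(B)$ with
$$\langle zy^2,\mu\rangle=2z(e).\tag{3}$$

## 3. Topological lower bounds

Let $A=C_1\oplus\dots\oplus C_r$ be a sum of cyclic groups with generators $e_i$. Let $p_i$ be the projection that kills $C_i$ and fixes the other summands. For any functor $F$ to abelian groups, these commuting idempotents give the cross-effect decomposition
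$$F(A)=\bigoplus_{I\subset\{1,\dots,r\}}F^I .$$
Here $F^I$ consists of the elements killed by $p_i$ for $i\in I$ and fixed by $p_i$ for $i\notin I$. If $F$ takes values in rings, then $F^IF^J\subset F^{I\cup J}$.

Put $B_i=BC_i$ and $B_I=\bigwedge_{i\in I}B_i$. The stable splitting of a product gives $\Pi_s^I=\pi_s^S(B_I)$. Write $e_I$ for the ordered product of the $e_i$ with $i\in I$.

For the rest of this section, let $A$ be finite, with $C_i$ of order $n_i>1$ and $n_1\mid n_2\mid\dots\mid n_r$. Let $x_i,y_i$ be the cohomology classes of $B_i$ defined above. Set
$$\lambda_i=\lambda_{n_i}(e_i),\qquad \tau_{ij}=\tau_{n_j}(e_i,e_j)\quad(i<j).$$
These lie in the components $\{i\}$ and $\{i,j\}$ respectively.

In the table, $i=\min I$, $i<j<k$, $n=n_i$ and $\delta=\gcd(2,n)$.

| Row | $s$ | $I$ | Generators | Order |
|---|---|---|---|---|
| (a) | $\#I$ | non-empty | $e_I$ | $n$ |
| (b) | 2 | $\{i\}$ | $\eta e_i$ | $\delta$ |
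| (c) | 3 | $\{i\}$ | $\lambda_i,\ \eta^2e_i$ | $\delta^2n$ |
| (d) | 3 | $\{i,j\}$ | $\tau_{ij},\ \eta e_ie_j$ | $\delta n$ |
| (e) | 4 | $\{i\}$ | $\nu e_i$ | $\gcd(24,n)$ |
| (f) | 4 | $\{i,j\}$ | $\lambda_ie_j,\ \eta^2e_ie_j,\ \lambda_je_i$ | $n\cdot\#(\pi_3^S(B_i)\otimes C_j)$ |
| (g) | 4 | $\{i,j,k\}$ | $\tau_{ij}e_k,\ \tau_{ik}e_j,\ \eta e_ie_je_k$ | $\delta n^2$ if 4 divides $n_k$; otherwise $n^2$ |

**Proposition 4.** *In each row, the listed classes generate $\Pi_s^I$, and this group has at least the listed order.*

Equality of the orders will follow in §5.

*Proof.* We use the Atiyah–Hirzebruch spectral sequence
$$E^2_{p,q}=\tilde H_p(X;\pi_q)\Rightarrow\pi_{p+q}^S(X).$$
Its differential $d_2$ from the row $q=1$ is dual to $Sq^2$. From the row $q=0$, it is reduction mod 2 followed by the dual of $Sq^2$. In particular, with $c=\#I$, there is an exact sequence
$$H_{c+2}(B_I)\xrightarrow{d_2}\mathbb Z/\delta\xrightarrow{1\mapsto\eta e_I}\pi_{c+1}^S(B_I)\to H_{c+1}(B_I)\to0.\tag{4}$$

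**(a)** This is the Hurewicz theorem.

**(b)** Use (4), noting that $H_2(B_i)=0$ and that $Sq^2$ vanishes on $H^1$.

**(c)** The terms of total degree 3 are $E_{3,0}=\mathbb Z/n$ and $E_{2,1}\cong E_{1,2}\cong\mathbb Z/\delta$. The class $\lambda_i$ maps to a generator of $H_3(B_i)$, so the whole column $p=3$ consists of permanent cycles. Also $E_{4,0}=0$. Hence all three terms survive. Generation is immediate for odd $n$, and is Lemma 3 for even $n$.

**(d)** By the Künneth theorem, $H_3(B_I)$ has order $n$. By (2), $\langle x_iy_j,\tau_{ij}\rangle=1$. Hence
$$\langle x_iy_j,-\rangle:H_3(B_I)\to\mathbb Z/n\quad\text{is an isomorphism},\tag{5}$$
and $\tau_{ij}$ maps to a generator.

The group $H_4(B_I)$ is generated by the Hurewicz images of $\lambda_ie_j$ and $\lambda_je_i$. Thus $d_2=0$ in (4), which proves (d).

**(e)** For even $n$, we have $Sq^2(xy)=xy^2$ and $Sq^2y=y^2$ mod 2. So $d_2:E_{5,0}\to E_{3,1}$ is onto and $d_2:E_{4,1}\to E_{2,2}$ is bijective. For odd $n$, the rows $q=1,2$ vanish.

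In both cases, the only term of total degree 4 that can survive is $E_{1,3}=C_i\otimes\pi_3$. We check that no differential hits it.

- The group $E_{3,2}$ consists of permanent cycles, by (c).
- We have $E^3_{4,1}=0$.
- We have $E^3_{5,0}=2H_5(B_i)$. By (3), this is generated by the Hurewicz image of $\mu$.

Hence $\pi_4^S(B_i)=C_i\otimes\pi_3$.

**(f)** Here we use the spectral sequence
$$E^2_{p,q}=\tilde H_p(B_j;\pi_q^S(B_i))\Rightarrow\pi_{p+q}^S(B_j\wedge B_i).$$
Its terms of total degree 4 are
$$E_{1,3}=C_j\otimes\pi_3^S(B_i),\qquad E_{2,2}=\mathbb Z/\delta,\qquad E_{3,1}=\mathbb Z/n.$$
Products with $\lambda_j$ show that the column $p=3$ consists of permanent cycles. So the only differentials that can affect these terms start at $E_{4,1}\cong\mathbb Z/n$.

We first show that $E^\infty_{2,2}=0$. Multiplication by $e_i$ maps the spectral sequence of (c) for $B_j$ to the present one. By (b), it maps $H_2(B_j;\pi_1)$ onto $E_{2,2}$. Hence $E^\infty_{2,2}$ is generated by products $ze_i$, where $z\in\pi_3^S(B_j)$ has zero Hurewicz image.

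By (c), such a $z$ is a combination of $n_j\lambda_j$ and $\eta^2e_j$. Since $n_je_i=0$, the product $ze_i$ is a multiple of $\eta^2e_je_i$, which has filtration 1. So $E^\infty_{2,2}=0$. It follows that $d_2:E_{4,1}\to E_{2,2}$ is onto, with kernel $2E_{4,1}$.

The edge map $\pi_5^S(B_j\wedge B_i)\to E_{4,1}=H_4(B_j;C_i)$ is induced by the class $x_i$. Identify its target with $\mathbb Z/n$ using $y_j^2$. The edge map is then evaluation on $x_iy_j^2$, up to sign. By (3), it takes the value $\pm2$ on the image of $\mu\in\pi_5^S(B_j)$ under $e_j\mapsto e_i+e_j$. Thus $2E_{4,1}$ consists of permanent cycles, and $d_3=0$.

We obtain an exact sequence
$$0\to\pi_3^S(B_i)\otimes C_j\to\pi_4^S(B_I)\to\mathbb Z/n\to0$$
in which $\lambda_je_i$ maps to a generator. This proves (f).

**(g)** By the Künneth theorem, $H_4(B_I)$ has order $n^2$. Evaluate on $x_iy_jx_k$ and $x_ix_jy_k$, reduced mod $n$. The classes $\tau_{ij}e_k$ and $\tau_{ik}e_j$ give $(\pm1,0)$ and $(0,\pm1)$, so their Hurewicz images generate $H_4(B_I)$. Sequence (4) now gives generation and the bound $n^2$.

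Suppose that $n$ is even and $4\mid n_k$. Then $x_k^2=0$ mod 2, so
$$Sq^2(x_ix_jx_k)=x_i^2x_j^2x_k=Sq^1(x_ix_j^2x_k).$$
A class in the image of $Sq^1$ vanishes on integral homology classes. Hence $d_2=0$ in (4), and the order is $2n^2$. ∎

## 4. The remaining relations

The proofs of (c) and (d) show that, for even $n_i$,
$$\eta^2e_i\ne0,\qquad \eta e_ie_j\ne0.\tag{6}$$

**Lemma 5.** *Relations (R2), (R3) and (R4) hold in $\Pi_*(A)$.*

*Proof of (R2).* By naturality, we may take $a,b,c$ to be the basis of $(\mathbb Z/n)^3$. The element
$$\tau_n(a+b,c)-\tau_n(a,c)-\tau_n(b,c)$$
is the $\{1,2,3\}$-component of $\lambda_n(a+b+c)$.

Evaluation on $x_1x_2x_3$ identifies $\Pi_3^{\{1,2,3\}}$ with $\mathbb Z/n$ and sends $abc$ to $\pm1$. It sends our element to $\langle x^3,\lambda_n(e)\rangle=\binom n2$. The sign is irrelevant, since $2\binom n2\equiv0\pmod n$.

*Proof of (R3).* Put $N=mn$, with $m=2$ for the second formula. Apply Lemma 3 to the universal case $A=\mathbb Z/N$. It shows that the two sides differ by $\epsilon\eta^2a$, where $\epsilon\in\mathbb Z/2$ depends only on $m$ and $n$. If $N$ is odd, then $\eta^2a=0$ and we are done.

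If $N$ is even, (6) allows us to determine $\epsilon$ by taking $a$ to be the generator of $\mathbb Z/2$. Put $\lambda=\lambda_2(a)$. Then $\tau_2(a,a)=-2\lambda$, so (R2) gives $4\lambda=\eta^2a$, and hence $8\lambda=0$. By (R1), $\lambda_{2k}(a)=k\lambda$.

For odd $m$, the difference of the two sides is $\frac n2(1-m^2)\lambda=0$. For $m=2$, the left side is zero and the right side is
$$\Big((2-2n)n+4\tbinom n2\Big)\lambda=0.$$
So $\epsilon=0$ in both cases.

*Proof of (R4).* The universal case is $A=\mathbb Z/n\oplus\mathbb Z/mn$, with $a=e_1$ and $b=e_2$. We may assume $n>1$. Both $\tau_n(a,mb)$ and $\tau_{mn}(a,b)$ lie in $\Pi_3^{\{1,2\}}$. By (2), both take the value 1 on $x_1y_2$. By (4) and (5), they differ by $\epsilon\eta ab$, where $\epsilon\in\mathbb Z/2$ depends only on $m$ and $n$. If $n$ is odd, then $\eta ab=0$.

If $n$ is even, (6) allows us to determine $\epsilon$ by taking $a,b$ to be the basis of $(\mathbb Z/n)^2$. There, (R2), (R0) and induction on $m$ give
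$$\tau_n(a,mb)=m\tau_n(a,b)+\tbinom m2\tbinom n2\eta ab.$$
Finally, $m\tau_n(a,b)=\tau_{mn}(a,b)$ by (R1). ∎

Lemmas 1, 2 and 5 define the natural algebra map $\Phi:G_*(A)\to\Pi_*(A)$.

## 5. Proof of Theorem A

### Reduction to finite groups

Both functors commute with filtered colimits, so we may assume that $A$ is finitely generated.

Relation (R2) with $a=b=c=0$ gives $\lambda_n(0)=0$. Hence $G_*(0)=\pi_*=\Pi_*(0)$.

Since $\Sigma^\infty S^1_+\simeq S^0\vee S^1$, we have
$$\Pi_s(A\oplus\mathbb Ze)\cong\Pi_s(A)\oplus\Pi_{s-1}(A),$$
where the second summand is embedded by multiplication by $e$. The corresponding map
$$G_s(A)\oplus G_{s-1}(A)\to G_s(A\oplus\mathbb Ze)$$
is onto, because all torsion elements lie in $A$ and $e^2=\eta e$.

Therefore, if $\Phi$ is bijective in degrees $\le s$ for $A$, the same holds for $A\oplus\mathbb Z$. This proves part 2. It also reduces part 1 to finite $A$, which we decompose as in §3.

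For $s\le4$, Proposition 4 shows that $\Phi$ is onto. Indeed, the table covers all $I$ with $1\le\#I\le s$, and $\Pi_s^I=0$ for $\#I>s$. It remains to show that $G_s^I$ has at most the order listed in the table, and vanishes for $\#I>s$. The rest of the proof takes place in $G_*(A)$.

### Degrees at most 3

Let $D\subset G_*(A)$ be the $\pi_*$-subalgebra generated by $A$. By (R0), its component $D^I$ is $\pi_*e_I$. It agrees with $G_*(A)$ in degrees $\le2$. Write $\equiv$ for congruence modulo the subgroup $D$.

By (R2), the symmetric expression $\tau_n$ is biadditive modulo $D$. By (R1),
$$\tau_n(a,a)\equiv-\tau_n(a,-a)=2\lambda_n(a).$$
Induction then gives $\lambda_n(ka)\equiv k^2\lambda_n(a)$. Hence both $2n$ and $n^2$ annihilate $\lambda_n(a)$ modulo $D$. We obtain
$$\gcd(2,n_i)\,n_i\lambda_i\equiv0,\qquad n_i\tau_{ij}\equiv0.\tag{7}$$

We claim that the $\lambda_i$ and $\tau_{ij}$ generate $G_3/D_3$. Let $na=0$, and write $a=\sum a_i$ with $a_i\in C_i$. Then
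$$\lambda_n(a)\equiv\sum_j\lambda_n(a_j)+\sum_{i<j}\tau_n(a_i,a_j).$$
Fix $j$, put $g=\gcd(n,n_j)$, and write $a_j=k(n_j/g)e_j$. Then
$$\lambda_n(a_j)=\tfrac ng\lambda_g(a_j)\equiv\tfrac ngk^2\lambda_g\big(\tfrac{n_j}ge_j\big).$$
By repeated use of (R3), this is congruent to a multiple of $\lambda_j$.

For $i<j$, put $b=(n/g)a_i$, so that $gb=0$. Two applications of (R4) give
$$\tau_n(a_i,a_j)\equiv\tau_g(b,a_j)\equiv k\,\tau_g\big(b,\tfrac{n_j}ge_j\big)\equiv k\,\tau_{n_j}(b,e_j).$$
This is congruent to a multiple of $\tau_{ij}$, which proves the claim.

Each of these generators lies in a single component. Together with (7), this gives all the required bounds in degrees $\le3$. So $\Phi$ is bijective in these degrees.

### Degree 4

Setting $a=0$ in (R6) gives $\lambda_n(b)b=0$. Relation (R6) can therefore be written as
$$\tau_n(a,b)\,b=-\lambda_n(b)\,a.\tag{8}$$
Replace $b$ by $b+c$ and expand using (R2). Since $abc(b+c)=2\eta abc=0$, we obtain
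$$\tau_n(a,b)c+\tau_n(a,c)b+\tau_n(b,c)a=0.\tag{9}$$
Multiplying (R2) by $\eta$ and using (R5) gives
$$\tbinom n2\eta abc=0\qquad(na=nb=nc=0).\tag{10}$$

By (R5) and the result in degree 3, the group $G_4$ is generated by $D_4$ and the products $\lambda_ie_l$ and $\tau_{ij}e_l$. We have $\lambda_ie_i=0$. For $i<j<k$, equations (8), (9) and (R1) give
$$\tau_{ij}e_j=-\lambda_je_i,\qquad \tau_{ij}e_i=-\tfrac{n_j}{n_i}\lambda_ie_j,\qquad \tau_{jk}e_i=-\tau_{ik}e_j-\tfrac{n_k}{n_j}\tau_{ij}e_k.$$
Hence $G_4^I=0$ for $\#I>4$, and the other components with $I\neq\emptyset$ are generated by the elements in the table. We bound their orders, writing $n=n_i$ as before.

In rows (a) and (e) the bounds are immediate.

In row (f), the first two generators span a quotient of $G_3^{\{i\}}\otimes C_j\cong\pi_3^S(B_i)\otimes C_j$. The third generator is killed by $n$.

In row (g), equation (7) shows that the quotient by $D_4^I=\langle\eta e_ie_je_k\rangle$ has order at most $n^2$. The group $D_4^I$ has order at most $\delta$. It vanishes if $n_k$ is odd. It also vanishes if $n_k\equiv2\pmod4$, by (10) applied with $n_k$.

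All the bounds match those of Proposition 4, so $\Phi$ is bijective. ∎

## 6. Proof of Theorem B

**Part 1.** We have $\Pi_s(\mathbb Z^r)=\bigoplus_I\pi_{s-\#I}\,e_I$. So the $k$-th cross-effect is $\pi_{s-k}\,e_1\cdots e_k$.

A map $H$ replaces one basis vector by a sum of two and then projects to the $(k+1)$-st cross-effect. The resulting monomials still have length $k$, so $H=0$. A map $P$ identifies two adjacent basis vectors. By (R0), it is multiplication by $\eta$.

**Part 2.** Let $0\to K_s\to F\to\Lambda^s\to0$ be an extension. The $k$-th cross-effect of $K_s$ vanishes for $k\ge s$. Hence $e_1\wedge\dots\wedge e_s$ has a unique lift $z$ in the component $F^{\{1,\dots,s\}}$ of $F(\mathbb Z^s)$.

Let $\phi(a_1,\dots,a_s)\in F(A)$ be the image of $z$ under $e_i\mapsto a_i$. The map $\phi$ is multilinear, because the $(s+1)$-st cross-effect of $F$ vanishes. It is skew-symmetric, by the uniqueness of $z$. Put
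$$c(F)=\phi(e_1,e_1,e_2,\dots,e_{s-1})\in K_s^{\{1,\dots,s-1\}}=\pi_1=\mathbb Z/2.$$

The invariant $c$ is additive under Baer sums. If $c(F)=0$, then $\phi$ is alternating and defines a natural section $\Lambda^s\to F$. So $c$ embeds $\operatorname{Ext}^1(\Lambda^s,K_s)$ in $\mathbb Z/2$.

For $F=\pi_s^S(B-)$, the map $\phi$ is the product. Then $c(F)=\eta\ne0$ by (R0).

**Part 3.** We may replace $\pi_s^S(B\mathbb Z^r)$ by $\Pi_s(\mathbb Z^r)$, since the additional summand $\pi_s$ splits off equivariantly.

Put $\hat v=v+\eta$, so that $v\hat v=0$, and let $w=\hat e_1\cdots\hat e_s$. For $i\le s$ and $j\ne i$, let $t_{ij}$ be the transvection $e_j\mapsto e_j+e_i$. It fixes $w$, because $e_i\hat e_i=0$.

If $r=s$, these transvections generate $SL_r(\mathbb Z)$. Then $e_1\wedge\dots\wedge e_s\mapsto w$ is an equivariant section.

Now let $r>s$, and suppose that $\sigma$ is an equivariant section. Work modulo the invariant subgroup $\bigoplus_{\#I\le s-2}\pi_{s-\#I}\,e_I$. The kernel of the Hurewicz map becomes $\eta\cdot\Lambda^{s-1}\mathbb F_2^r$. Hence
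$$\sigma(e_1\wedge\dots\wedge e_s)=w+\eta u,$$
where $u\in\Lambda^{s-1}\mathbb F_2^r$ is fixed by all the $t_{ij}$.

Suppose that a monomial $e_J$ occurs in $u$. Choose $j\in J$ and $i\in\{1,\dots,s\}\setminus J$. Then the monomial indexed by $(J\setminus\{j\})\cup\{i\}$ occurs in $t_{ij}u-u$, a contradiction. So $u=0$.

Equivariance now gives
$$\sigma(e_1\wedge\dots\wedge e_{s-1}\wedge v)=\hat e_1\cdots\hat e_{s-1}\hat v\qquad\text{for }v=e_s,\ e_{s+1},\ e_s+e_{s+1}.$$
But $\hat e_s+\hat e_{s+1}-\widehat{e_s+e_{s+1}}=\eta$. Additivity of $\sigma$ therefore forces $\eta e_1\cdots e_{s-1}=0$ in the quotient, which is false. ∎

## 7. Consequences and sharpness

**Corollary 6.** *Let $A$ be any abelian group.*

1. *The map $A\otimes\mathbb Z/24\to\pi_4^S(BA)$, $a\mapsto\nu a$, is injective. Its 3-primary part is naturally split.*
2. *The groups $\tilde\Omega_3^{Spin}(BA)$ and $\tilde\Omega_4^{Spin}(BA)$ are naturally the parts of degrees 3 and 4 of $G_*(A)/(\nu)$.*

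*Proof.* (1) For cyclic $A$ the map is an isomorphism: this is row (e) in the finite case, and is clear for $\mathbb Z$. Injectivity in general follows by taking components and filtered colimits.

For the splitting, map $G_*(A)$ to the square-zero extension $\pi_*\oplus(\pi_{*-1}\otimes A/3)$ by $a\mapsto1\otimes a$ and $\lambda_n(a)\mapsto0$. All the relations are respected, since $\eta$ kills the second summand. In degree 4 this gives a natural retraction onto $\pi_3\otimes A/3$.

(2) The fibre $Y$ of the unit $S^0\to MSpin$ is 2-connected, and $\pi_3Y\to\pi_3$ is onto. Smashing with $BA$ gives $\tilde\Omega_3^{Spin}(BA)=\pi_3^S(BA)$ and $\tilde\Omega_4^{Spin}(BA)=\pi_4^S(BA)/\nu A$. Now apply Theorem A and $\pi_4=0$. ∎

**Sharpness.** For $A=\mathbb Z/3$, the map $\Phi$ is not onto in degree 5. Every monomial of degree 5 contains either a positive-degree element of $\pi_*$ or a product $ab$. Since $H_2(\mathbb Z/3)=0$, its Hurewicz image vanishes. By (3), the Hurewicz image of $\mu$ does not.
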